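\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\MAr}{MA_{\mathrm{red}}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Complex optimal transport to arbitrary measures]{Complex optimal transport to arbitrary measures on the moment polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a real torus act on a compact K\"ahler manifold carrying a big class with moment body $P$. We show that every invariant non-pluripolar probability measure can be transported, by the moment map of a quasi-plurisubharmonic potential, to every probability measure $\gamma$ on the interior of $P$. The currents induced on the K\"ahler quotients are unique $\gamma$-almost everywhere. The potential is unique modulo constants for all source measures if and only if $\gamma$ has full support. In particular, the $g$-Monge-Amp\`ere equation of Berman and Witt Nystr\"om is solved for every integrable weight $g\geq0$, with no energy assumption. For semipositive classes we also determine exactly which $\gamma$ give bounded solutions for all $L^p$ densities: $\log\gamma(B(\la,r))$ must be integrable in $r$ whenever $\la$ is the image of a fixed point.
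\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

On a compact K\"ahler manifold the complex Monge-Amp\`ere equation can be solved for any non-pluripolar measure of the right mass, and the solution is unique modulo constants \cite{GZ1,Di,BEGZ}. On $\R^n$, McCann \cite{Mc}, extending Brenier \cite{Br}, showed that an absolutely continuous probability measure is carried to any other probability measure by a unique gradient of a convex function. Neither theorem needs a finiteness assumption on the energy or the cost.

Berman and Witt Nystr\"om \cite{BWN} found an equation interpolating between these two problems. Let a torus $T$ act on a semipositive and big line bundle, and let $g\ge0$ be continuous on the moment polytope. They extended the operator $MA_g(\phi)=g(m_\phi)MA(\phi)$, where $m_\phi$ is the moment map, to singular invariant metrics and studied
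\begin{equation}\label{eq:g}
MA_g(\phi)=\mu .
\end{equation}
Their Theorem 1.2 asserts existence for non-pluripolar $\mu$. When $g$ is bounded below by a positive constant, it gives uniqueness for $\mu$ of finite energy, and continuity for $\mu$ with density in $L^p$, $p>1$. The operator has since become a basic tool for canonical metrics, with smooth positive weights and potentials of finite energy (see \cite{HL,BJT}).

Beyond finite energy, the closest results that we know are Myga's. He deduced the toric case with $1/C<g<C$ from McCann's theorem \cite{My1}. For general torus actions, positive continuous $g$ and measures with positive density, he proved uniqueness under the extra assumption that the two solutions have the same moment map \cite{My2}.

In this paper we remove the restrictions on the energy and on the weight, and we allow big classes. The target need not even have a density.

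\subsection{Moment maps of singular potentials and $g$-Monge-Amp\`ere equations}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$, with an effective holomorphic action of $T=(S^1)^m$ that has a fixed point. Put $d=n-m$. Let $\theta$ be a smooth invariant closed $(1,1)$-form in a big class, with moment map $m_\theta$. A linearized big line bundle on a projective variety gives such data on an equivariant resolution. We write $MA(\phi)=(\theta+dd^c\phi)^n/\vol(\theta)$ for the non-pluripolar Monge-Amp\`ere measure.

The complex torus $T_c$ moves a potential $\phi\in PSH(X,\theta)^T$ in a family $\phi_t$, which is convex in $t\in\R^m$. Its partial Legendre transform is
\[
\phi^\la:=\inf_{t\in\R^m}\big(\phi_t-\ip\la t\big).
\]
The relation $\phi(x)=\phi^\la(x)>-\infty$ says that $\la$ is a subgradient of $t\mapsto\phi_t(x)$ at $0$. It is the weak form of $m_\phi(x)=\la$. The $\la$ for which some $\phi^\la$ is not identically $-\infty$ form a compact convex set $P$, which is the moment polytope if $\theta\geq0$.

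A Zariski open set $X^\circ\subset X$ is a principal $T_c$-bundle $\pi:X^\circ\to Y^\circ$, and $\theta+dd^c\phi^\la$ descends to $Y^\circ$. Let $\MAr(\phi^\la)$ be the non-pluripolar $d$th power of the descended current (zero if $\phi^\la\equiv-\infty$), and let $v(\la)$ be its largest possible mass. Set
\[
P^+:=\{\la\in P:v(\la)>0\},\qquad c_0:=\frac{n!}{d!\vol(\theta)},\qquad \nu:=c_0\,v(\la)\,d\la ,
\]
and $\sigma(\phi^\la):=\MAr(\phi^\la)/v(\la)$ for $\la\in P^+$. We will see that $P^+$ contains the interior of $P$. The probability measure $\nu$ is the Duistermaat-Heckman measure when $\theta\ge0$.

\begin{thm}\label{thm:A}
For each $\phi\in PSH(X,\theta)^T$ there is a unique $T$-invariant measure $\Gamma_\phi$ on $X^\circ\times P$ which is carried by $\{(x,\la):\phi(x)=\phi^\la(x)>-\infty\}$ and has image $c_0\MAr(\phi^\la)\,d\la$ in $Y^\circ\times P$. Its projection to $X$ is $MA(\phi)$.

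For a Borel function $g\geq0$, let $MA_g(\phi)$ be the projection of $g(\la)\Gamma_\phi$ to $X$. In the setting of \cite{BWN} this is the operator defined there.
\end{thm}

For smooth potentials the formula is a determinant identity (see \cite{My2}). For a circle acting on a product, its push-forward to the base is due to Witt Nystr\"om \cite{WN1,WN2}. We need the lift to $X$, because it suggests how to pose \eqref{eq:g} for a singular target.

\begin{defn}
Let $\mu$ be a $T$-invariant probability measure on $X$ and $\gamma$ a probability measure on $P^+$. A \emph{potential} $\phi\in PSH(X,\theta)^T$ \emph{transports $\mu$ to $\gamma$} if there is a $T$-invariant probability measure $\Gamma=\Gamma_\la\otimes\gamma(d\la)$ on $X\times P$, called a \emph{plan}, with first marginal $\mu$ and such that, for $\gamma$-a.e.\ $\la$,
\begin{equation}\label{eq:plan}
\phi=\phi^\la>-\infty\quad\Gamma_\la\text{-a.e.},\qquad \pi_*\Gamma_\la=\sigma(\phi^\la).
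\end{equation}
\end{defn}

For $\gamma=g\nu$ this is equivalent to \eqref{eq:g} (Section \ref{sub:proofA}). For $d=0$ it says that the plan lies in the subdifferential of a convex function. For a Dirac mass it is the Monge-Amp\`ere equation on one K\"ahler quotient. Our main result is the following.

\begin{thm}\label{thm:B}
Let $\mu$ be a $T$-invariant probability measure on $X$, and let $\gamma$ be any Borel probability measure on $P^+$.
\begin{enumerate}
\item Some potential transports $\mu$ to $\gamma$ if and only if $\mu$ does not charge pluripolar sets.
\item Any two such potentials $\phi,\psi$ have the same plans, and $\phi^\la-\psi^\la$ is a constant $c(\la)$ for $\gamma$-a.e.\ $\la$. On each connected open subset of $\R^m$ contained in $\supp\gamma$, the function $c$ is constant. If $\gamma$ is absolutely continuous, the plan is unique.
\item The potential is unique modulo constants for every non-pluripolar $\mu$ if and only if $\supp\gamma=P$. In that case it has full Monge-Amp\`ere mass.
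\end{enumerate}
\end{thm}

\begin{cor}
Let $g\nu$ be a probability measure with support $P$. Then $MA_g$ is a bijection from the invariant potentials of full mass, modulo constants, onto the invariant non-pluripolar probability measures.
\end{cor}

For $d=0$, stronger results on the role of connectedness in (2) are known \cite{Fo}. For $d>0$, the obstacle to uniqueness is that Dinew's proof \cite{Di} uses the mixed Monge-Amp\`ere inequality, which is not available for general weights. We show instead that two solutions give equality in the comparison principle on almost every quotient, and that this equality is rigid.

\subsection{Bounded solutions and weighted K\"ahler-Ricci solitons}

Let $\Lambda:=m_\theta(X^T)$ be the finite set of images of fixed points. For $\la\in P$ consider the condition
\begin{equation}\label{eq:S}
\int_0^1\log\gamma(B(\la,r))\,dr>-\infty .
\end{equation}

\begin{thm}\label{thm:C}
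Assume that $\theta\geq0$, and let $\gamma$ be a probability measure on $P^+$. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{eq:S} holds at every $\la\in\Lambda$.
\item[(b)] If $\mu$ has a density in $L^p$, $p>1$, then every potential transporting $\mu$ to $\gamma$ is bounded.
\item[(c)] Some $\mu$ which dominates a smooth volume form is transported to $\gamma$ by a bounded potential.
\end{enumerate}
If $\theta$ is K\"ahler and \eqref{eq:S} holds at every $\la\in P$, then the potentials in (b) are continuous.
\end{thm}

Thus boundedness depends only on the germs of $\gamma$ at finitely many points. The weight may vanish outside a small neighborhood of $\Lambda$. For $g$ proportional to $\exp(-\mathrm{dist}(\cdot,\Lambda)^{-a})$, with $a>0$, condition (a) holds exactly when $a<1$. We do not claim that the hypothesis for continuity is optimal.

\begin{cor}\label{cor:sol}
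Let $X$ be a Fano manifold, $\theta$ a K\"ahler form in $c_1(X)$, and $dV$ a volume form with Ricci form $\theta$. Let $g\nu$ be a probability measure, and let $\phi$ be a weak $g$-soliton, that is, a solution of full mass of $MA_g(\phi)=e^{-\phi}dV$. Then $\phi$ is bounded if and only if $g\nu$ satisfies \eqref{eq:S} on $\Lambda$.
\end{cor}

\subsubsection*{Organization of the paper}
Section \ref{sec:2} constructs the quotient and proves Theorem \ref{thm:A}. Section \ref{sec:3} proves Theorem \ref{thm:B} and identifies the cost that the plans minimize. Section \ref{sec:4} contains the a priori estimate behind Theorem \ref{thm:C}.

\section{The pluripotential theory of reduced Monge-Amp\`ere measures}\label{sec:2}

\subsection{Pluripotential preliminaries}

We use $dd^c=\frac i{2\pi}\partial\bar\partial$, and all products of currents are non-pluripolar. Let $Y$ be a compact K\"ahler manifold of dimension $d$ and $\eta$ a smooth closed form in a big class. Write $\eta_u=\eta+dd^cu$, and let $\E$ be the set of $\eta$-psh functions of full mass. We rely on the following facts.

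\smallskip
(P1) Products are multilinear and local in the plurifine topology. A class containing a current of positive mass is big. Total masses, also mixed ones, do not increase when the potentials become more singular \cite{BEGZ,WN1,DDL1}. This gives the comparison principles
\[
\int_{\{u<w\}}\eta_w^d\le\int_{\{u<w\}}\eta_u^d,\qquad \int_{\{u<w\}}\eta_w\wedge S\le\int_{\{u<w\}}\eta_u\wedge S .
\]
The first holds for $u,w\in\E$. The second holds when $u-w$ is bounded and $S$ is a product of $d-1$ closed positive $(1,1)$-currents.

(P2) A non-pluripolar measure of mass $\vol(\eta)$ equals $\eta_u^d$ for some $u\in\E$, unique modulo constants \cite[Theorem A]{BEGZ}. If $\rho\ne0$ is a finite non-pluripolar measure and $k>0$, there is a unique $u\in\E$ with $\eta_u^d=e^{ku}\rho$. Every $w\in\E$ with $\eta_w^d\geq e^{kw}\rho$ satisfies $w\le u$ \cite[Section 4]{DDL1}.

(P3) For $S$ as in (P1), with factors in big classes, the form $B(f,h)=-\int f\,dd^ch\wedge S$ is symmetric on bounded differences of quasi-psh functions. This is due to Xia; see \cite[Theorem 1.2]{Lu}. The form is positive semidefinite, as one sees by integrating the second inequality of (P1), applied to $u$ and $w+s$, over $s\in\R$.

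(P4) Let $u\in\E$, let $w$ have minimal singularities, and let $b>1$. Then the largest $\eta$-psh function $z_b\le bu-(b-1)w$ exists, and
\[
\eta_{z_b}^d\le b^d\,1_{\{z_b=bu-(b-1)w\}}\,\eta_u^d
\]
\cite[Lemmas 4.3--4.5]{DDL2}. Moreover $z_b\in\E$, by (P1) and the inequality $z_b\ge\frac b{b'}z_{b'}+(1-\frac b{b'})w$ with $b'\to\infty$.

(P5) Locally, if uniformly bounded psh functions $G_j$ and uniformly bounded quasi-continuous functions $f_j$ converge in capacity to $G$ and $f$, then $f_j(dd^cG_j)^d\to f(dd^cG)^d$ \cite[Chapter 4]{GZ2}.

(P6) If $\theta$-psh functions $\phi_j$ converge to $\phi$ in $L^1(X)$ and $\mu$ is a finite non-pluripolar measure, then $\phi_j\to\phi$ in $\mu$-measure. We recall Cegrell's argument \cite{Ce}. The functions $e^{\phi_j}$ are uniformly bounded and uniformly quasi-psh. Any weak limit in $L^2(\mu)$ is a $\mu$-a.e.\ limit of convex combinations of tails, whose upper limit is $e^\phi$ off a pluripolar set. So the weak limit is $e^\phi$. Since $\limsup e^{\phi_j}\le e^\phi$, the convergence holds in $L^1(\mu)$.

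\subsection{The torus setting and the quotient}

For $\tau\in T_c$ put $t=(\log|\tau_i|^2)_i$, and write $t\cdot x$ for the action of $e^{t/2}$. The function $\kappa(x,t)=\int_0^1\ip{m_\theta(st\cdot x)}t\,ds$ satisfies
\[
\kappa(x,s+t)=\kappa(x,s)+\kappa(s\cdot x,t).
\]
The pull-back of $\theta$ by the action map $X\times T_c\to X$ is $\theta+dd^c\kappa$; this fixes our normalization of moment maps. Set
\[
\phi_t(x):=\phi(t\cdot x)+\kappa(x,t).
\]
This is $\theta$-psh in $(x,\tau)$ and at most $\sup\phi+C|t|$. As a function of $t$ it is therefore either convex and $C$-Lipschitz, or identically $-\infty$.

Let $PSH_\la$ be the set of $u\in PSH(X,\theta)^T$ with $u_t=u+\ip\la t$. By Kiselman's minimum principle \cite{Ki}, $\phi^\la$ is either identically $-\infty$ or the largest element of $PSH_\la$ below $\phi$. It is concave in $\la$, and $\phi=\max_\la\phi^\la$. An $L^1$-limit of elements of $PSH_{\la_j}$ with $\la_j\to\la$ lies in $PSH_\la$. Hence $P=\{\la:PSH_\la\neq\emptyset\}$ is compact and convex.

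Let $V$ be the largest nonpositive $\theta$-psh function. Then $V^\la$ is the largest nonpositive element of $PSH_\la$, so that
\begin{equation}\label{eq:sup}
\sup_Xu=\sup(u-V^\la)\qquad(u\in PSH_\la).
\end{equation}
The next lemma is an analytic counterpart of the description of torus actions by polyhedral divisors \cite{AH}.

\begin{lem}\label{lem:quot}
There are a compact K\"ahler manifold $Y$, Zariski open sets $X^\circ\subset X$ and $Y^\circ\subset Y$, and a principal $T_c$-bundle $\pi:X^\circ\to Y^\circ$ with the following property. For each $\la\in P$ there are a smooth closed form $\eta_\la$ on $Y$ and a smooth function $\ell_\la$ on $X^\circ$ such that $\theta+dd^c\ell_\la=\pi^*\eta_\la$, and $w\mapsto\ell_\la+w\circ\pi$ is a bijection $PSH(Y,\eta_\la)\to PSH_\la$.
\end{lem}

\begin{proof}
Since there is a fixed point, $T_c$ acts meromorphically. By Fujiki's theorem \cite[Theorem 4.1]{Fu} (see also \cite[Proposition 1.4]{GM}), there is a meromorphic map onto a compact space in Fujiki's class which is a geometric quotient on a Zariski open set. After shrinking that set, the quotient is a principal bundle.

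By Hironaka's flattening theorem we may modify the base into a compact K\"ahler manifold $Y$ over which the graph is equidimensional. Resolving the graph gives a K\"ahler manifold $(X',\omega')$, a modification $p:X'\to X$ and a surjection $\pi':X'\to Y$. Every prime divisor of $X'$ whose image in $Y$ has codimension at least two is $p$-exceptional. Shrink $Y^\circ$ so that $p$ is an isomorphism over $X^\circ$, and so that over $Y^\circ$ the map $\pi'$ is smooth with the orbits dense in its fibers.

Fix $u_0\in PSH_\la$. On $X^\circ$ we have $\theta_{u_0}=\pi^*S^\circ$ for a closed positive current $S^\circ$ on $Y^\circ$. Integrating $p^*\theta_{u_0}$ against $\pi'^*\omega_Y^{d-1}\wedge\omega'^m$, with $\omega_Y$ K\"ahler, shows that $S^\circ$ has finite mass. Its trivial extension $S$ is thus closed. By the support theorem, $p^*\theta_{u_0}-\pi'^*S$ is a real divisor $R$ supported in $X'\setminus X^\circ$. The components of $R$ that dominate $Y$ have nonnegative coefficients.

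For each prime divisor $D\subset Y\setminus Y^\circ$, add a real multiple of $[D]$ to $S$, chosen so that the divisors over $D$ have nonnegative coefficients in $R$ and one of them, $E_D$, has coefficient zero. The negative part of $R$ is then $p$-exceptional. Write $S=\eta_\la+dd^cw_0$ with $\eta_\la$ smooth, and put $\ell_\la=u_0\circ p-w_0\circ\pi'$. Then
\[
p^*\theta+dd^c\ell_\la=\pi'^*\eta_\la+[R],
\]
so $\ell_\la$ is smooth off the support of $R$.

If $w$ is $\eta_\la$-psh, then $\ell_\la+w\circ\pi$ is $\theta$-psh on $X$ off a set of codimension two, and so extends to an element of $PSH_\la$. Conversely, for $u\in PSH_\la$ we have $u-\ell_\la=w\circ\pi$ with $w$ an $\eta_\la$-psh function on $Y^\circ$. Near a general point of $E_D$ the map $\pi'$ is open and $u\circ p-\ell_\la$ is bounded above. Hence $w$ extends across the general point of each $D$, and then to $Y$.
\end{proof}

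For $u=\ell_\la+w\circ\pi$ we have $\MAr(u)=(\eta_\la+dd^cw)^d$, and we put $\sigma(u)=\MAr(u)/v(\la)$. The function $V^\la$ corresponds to a potential with minimal singularities, so $v(\la)=\vol(\eta_\la)$. Thus (P1)--(P4) apply in $PSH_\la$ for $\la\in P^+$. A difference of two elements of $PSH_\la$ is regarded as a function on $Y$. If $d=0$, then $Y$ is a point and $\MAr$ is the unit mass.

Over a ball $U\subset Y^\circ$ we have $\pi^{-1}(U)=U\times T_c$. There $\theta=dd^ch$, with $h(y,t)=h_0(y)+\kappa((y,0),t)$. The function $\Phi=h+\phi$ is psh, and
\begin{gather*}
h+\phi^\la=\Phi^\la(y)+\ip\la t,\qquad \Phi^\la(y):=\inf_t\big(\Phi(y,t)-\ip\la t\big),\\
\MAr(\phi^\la)=(dd^c\Phi^\la)^d .
\end{gather*}

\subsection{The local disintegration formula}

Let $\Phi\not\equiv-\infty$ be any invariant psh function on $U\times T_c$. We identify invariant measures with measures on $U\times\R^m$. Let $A_\la(y)$ be the set of minimizers of $\Phi(y,\cdot)-\ip\la\cdot$, taken to be empty if $\Phi(y,\cdot)\equiv-\infty$. Put $M_\la=(dd^c\Phi^\la)^d$. This is a Borel kernel: it is continuous in $\la$ in the situation of Step 1 below, and the general case follows by monotone approximation and truncation. Define a measure $\Gamma_\Phi$ by
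\[
\int F\,d\Gamma_\Phi=\frac{n!}{d!}\int d\la\int_{\{y:\,\#A_\la(y)=1\}}F(y,A_\la(y),\la)\,dM_\la(y).
\]

\begin{prop}\label{prop:loc}
\begin{enumerate}
\item For a.e.\ $\la$ and $M_\la$-a.e.\ $y$, if $A_\la(y)$ is nonempty and compact, then it is a point.
\item The $(y,t)$-marginal of $\Gamma_\Phi$ is $(dd^c\Phi)^n$.
\item If $\Psi$ is continuous, invariant and psh, then $\Gamma_\Phi=\Gamma_{\max(\Phi,\Psi)}$ over $\{\Phi>\Psi\}$.
\item If $\Phi_j$ decreases to a locally bounded $\Phi$, then $\Gamma_{\Phi_j}\to\Gamma_\Phi$ weakly.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: proof of (1) when $\Phi\geq|t|^2-k$.} Here $\Phi^\la(y)$ is locally bounded and concave in $\la$, hence locally uniformly Lipschitz in $\la$. Fix a unit vector $e$ and $s>0$, and put $f_\la=\Phi^\la-\Phi^{\la+se}=O(s)$. For $t,t'\in A_\la(y)$ we have
\[
s\ip e{t-t'}\le 2\Phi^\la-\Phi^{\la+se}-\Phi^{\la-se}=f_\la-f_{\la-se}.
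\]
Let $\chi(y)$ and $\xi(\la)$ be nonnegative test functions. Translating $\la$ gives
\[
\iint\xi\chi\,(f_\la-f_{\la-se})\,dM_\la\,d\la=\iint\xi\chi\,f_\la\,d(M_\la-M_{\la+se})\,d\la+O(s^2).
\]
Now $M_\la-M_{\la+se}=dd^cf_\la\wedge S$, where $S$ is a sum of products of the currents $dd^c\Phi^\la$ and $dd^c\Phi^{\la+se}$. Since $f\,dd^cf\wedge S\le\frac12dd^c(f^2)\wedge S$, the inner integral over $y$ is at most $\frac12\int f_\la^2\,dd^c\chi\wedge S$. This is $O(s^2)$ by the Chern-Levine-Nirenberg inequality. Dividing by $s$ and letting $s\to0$ shows that $A_\la(y)$ has zero width in the direction $e$ almost everywhere.

\emph{Step 2: proof of (2) and (4) when $\Phi\geq|t|^2-k$.} Suppose first that $\Phi$ is smooth and strictly psh. Then $t\mapsto\la=\nabla_t\Phi$ is a diffeomorphism of $\R^m$. The complex Hessian of $\Phi^\la$ is the Schur complement $\Phi_{y\bar y}-\Phi_{yt}\Phi_{tt}^{-1}\Phi_{t\bar y}$. So (2) is the change of variables $d\la=\det\Phi_{tt}\,dt$.

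Next let $\Phi_j\downarrow\Phi$, where (2) holds for each $\Phi_j$. Over compact subsets of $U$, on the supports of the $\Gamma_{\Phi_j}$, a bound on $t$ is equivalent to a bound on $\la$, uniformly in $j$. Since $\Phi_j^\la\downarrow\Phi^\la$, the Bedford-Taylor convergence theorem shows that any weak limit $\Gamma$ has marginals $(dd^c\Phi)^n$ and $\frac{n!}{d!}M_\la\,d\la$. For a test function $\chi(y,t,\la)\geq0$ and $j\geq i$,
\[
\int\chi\,(\Phi-\ip\la t)\,d\Gamma_{\Phi_j}\le\int\chi\,\Phi_j^\la\,d\Gamma_{\Phi_j}\le\int\chi\,\Phi_i^\la\,d\Gamma_{\Phi_j}.
\]
The left side passes to the limit, because $\Phi$ is quasi-continuous and the measures $(dd^c\Phi_j)^n$ are locally uniformly dominated by capacity. On the right, $\Phi_i^\la(y)$ is upper semicontinuous in $(y,\la)$. Letting $j\to\infty$ and then $i\to\infty$ shows that $\Gamma$ is carried by $\{t\in A_\la(y)\}$. By Step 1, $\Gamma=\Gamma_\Phi$. Applying this to smooth strictly psh regularizations proves (2), and then (4) follows.

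\emph{Step 3: the general case.} Fix $\la$. Let $O$ be the set of $y$ for which $A_\la(y)$ is nonempty, compact and contained in $\{\Phi(y,\cdot)>\Psi(y,\cdot)\}$. By convexity, replacing $\Phi$ by $\max(\Phi,\Psi)$ changes neither $O$, nor $A_\la$ and $\Phi^\la$ on $O$.

The set $O$ is plurifinely open. Indeed, $y\mapsto\Phi(y,t)$ is plurifinely continuous for each $t$, and on finite convex functions the pointwise and locally uniform topologies coincide. Locality of $M_\la$ now gives (3). Taking $\Psi=|t|^2-k$ and letting $k\to\infty$ reduces (1), (2) and (4) to the previous steps.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sub:proofA}

The set $P_\phi=\{\la:\phi^\la\not\equiv-\infty\}$ is convex, so its boundary is Lebesgue null. If $\la\in\inte P_\phi$, then for $y$ off a pluripolar set, $\Phi^{\la'}(y)$ is finite for all $\la'$ near $\la$. For such $y$ the set $A_\la(y)$ is nonempty and compact. Existence and uniqueness of $\Gamma_\phi$, and the formula for its projection, now follow from Proposition \ref{prop:loc}(1) and (2).

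Suppose that $\theta\geq0$ and $g$ is continuous. For smooth $\phi$ we have $\la=m_\phi(x)$ on the set carrying $\Gamma_\phi$, so $MA_g(\phi)=g(m_\phi)MA(\phi)$. By Proposition \ref{prop:loc}(4) and conservation of mass, $MA_g$ is continuous along sequences decreasing to a bounded potential. By (3), $MA_g(\phi)$ is the increasing limit of $1_{\{\phi>-k\}}MA_g(\max(\phi,-k))$. These properties determine the operator of \cite{BWN}. \qed

\medskip
We record some consequences. Let $v_\phi(\la)\le v(\la)$ be the mass of $\MAr(\phi^\la)$, so that $v_V=v$. Theorem \ref{thm:A} gives
\[
\int_XMA(\phi)=c_0\int v_\phi\,d\la .
\]
Thus $\nu$ is a probability measure, and $\phi$ has full mass if and only if $v_\phi=v$ a.e. By concavity of $\phi^\la$ and (P1),
\[
v_\phi((1-s)\la+s\la')\geq(1-s)^dv_\phi(\la)\qquad(\la,\la'\in P_\phi,\ 0<s<1).
\]
So $v_\phi$ is continuous on $\inte P_\phi$. Taking $\phi=V$ shows also that $\emptyset\neq\inte P\subset P^+$.

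Finally, let $\gamma=g\nu$ and $\mu$ be probability measures. If $MA_g(\phi)=\mu$, comparing masses gives $v_\phi=v$ $\gamma$-a.e., so $g\Gamma_\phi$ is a plan. Conversely, by Proposition \ref{prop:loc}(1), any plan for $\phi$ equals $g\Gamma_\phi$. Hence \eqref{eq:g} holds if and only if $\phi$ transports $\mu$ to $g\nu$.

\section{Monge-Amp\`ere equations with an arbitrary target}\label{sec:3}

\subsection{Existence}

Suppose that $\phi$ transports $\mu$ to $\gamma$. Then $\mu(X^\circ)=1$ and $\pi_*\mu$ is non-pluripolar. Let $E\subset\{f=-\infty\}$ with $f$ quasi-psh. The $T$-average of $f$ is finite on $X^\circ$ outside the preimage of a pluripolar subset of $Y^\circ$. Where it is finite, $E$ meets the $T$-orbit in a Haar null set. So $\mu(E)=0$.

Assume from now on that $\mu$ is non-pluripolar. We first solve a regularized problem with finitely many target points. The regularization is modelled on entropic transport (compare \cite{Be}).

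\begin{lem}\label{lem:reg}
Let $\la_1,\dots,\la_N\in P^+$, let $a_i>0$ with $\sum a_i=1$, and let $0<\epsilon<1\le k$. There are an invariant compact set $K\subset X^\circ$ with $\mu(K)>1-\epsilon$, and $u_i\in PSH_{\la_i}$ of full reduced mass, such that $\pi_*\beta_i=\sigma(u_i)$, where
\[
\phi:=\frac1k\log\sum a_ie^{ku_i},\qquad \beta_i:=e^{k(u_i-\phi)}e^{\epsilon\phi}1_K\mu .
\]
\end{lem}

\begin{proof}
By (P2), choose $w_i\in PSH_{\la_i}$ with $\sigma(w_i)=\pi_*\mu$. Choose $K$ so that all $w_i$ are bounded on it. Given a bounded invariant Borel function $f$ on $K$, use (P2) to solve
\[
\sigma(u_i[f])=\pi_*\big(e^{ku_i[f]-(k-\epsilon)f}1_K\mu\big).
\]
For large $C$ the function $w_i-C$ is a subsolution, so $u_i[f]$ is bounded on $K$. If $f\le f'+c$, then $u_i[f]-(1-\epsilon/k)c$ is a subsolution for $f'$, and so is at most $u_i[f']$. Hence the map $f\mapsto k^{-1}\log\sum a_ie^{ku_i[f]}|_K$ is a contraction in the supremum norm. Its fixed point proves the lemma.
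\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
\emph{Step 1: the approximating plans.} Approximate the Borel map $\la\mapsto(\la,v(\la))$ by simple maps with values in its range. This gives Borel maps $q_j:P^+\to P^+$ with finite range, such that $q_j(\la)\to\la$ and $v(q_j(\la))\to v(\la)$ for each $\la$.

Apply Lemma \ref{lem:reg} to the atoms of $(q_j)_*\gamma$, with $\epsilon=1/j$ and $k\geq\max(j^2,j\max_i\log a_i^{-1})$. Call the resulting objects $K_j$ and $\phi_j$, and let $u_{j,\la}$ and $\beta_{j,\la}$ be those attached to the atom $q_j(\la)$. Subtract $\sup\phi_j$ from $\phi_j$ and from all $u_{j,\la}$. The probability measure $\Gamma_j=\beta_{j,\la}\otimes\gamma(d\la)$ has a first marginal $\mu_j$ proportional to $e^{\phi_j/j}1_{K_j}\mu$, and
\begin{equation}\label{eq:approx}
u_{j,\la}\le\phi_j+1/j,\qquad \Gamma_j\{u_{j,\la}<\phi_j-1/j\}\le e^{-j}.
\end{equation}

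Pass to a subsequence so that $\phi_j\to\phi$ in $L^1(X)$ and $\Gamma_j\to\Gamma$ weakly. By (P6), $\phi_j\to\phi$ in $\mu$-measure. Hence $\mu_j\to\mu$ in total variation, and $\Gamma$ has marginals $\mu$ and $\gamma$. Moreover, there are positive $\delta_j\to0$ such that the sets $E_{j,\la}=\{u_{j,\la}\geq\phi-\delta_j\}$ satisfy $\int\beta_{j,\la}(E_{j,\la})\,d\gamma\to1$. Along a further subsequence,
\begin{equation}\label{eq:good}
\beta_{j,\la}(E_{j,\la})\to1\qquad\text{for $\gamma$-a.e.\ }\la .
\end{equation}

\emph{Step 2: the contact condition.} Fix $t\in\R^m$. By \eqref{eq:approx}, $u_{j,\la}+\ip{q_j(\la)}t\le(\phi_j)_t+1/j$. By (P6), $(\phi_j)_t\to\phi_t$ in $\mu$-measure. So for each $\delta>0$ the inequality $\phi+\ip\la t\le\phi_t+\delta$ holds with $\Gamma_j$-probability tending to one.

By Lusin's theorem, $\phi$ and $\phi_t$ are finite and continuous on a compact set of $\mu$-measure larger than $1-\delta$. Over that set the inequality defines a closed set, which must have $\Gamma$-measure at least $1-\delta$. Let $\delta\to0$ and let $t$ run through $\mathbb Q^m$. We obtain $\phi=\phi^\la>-\infty$ $\Gamma$-a.e.

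\emph{Step 3: the reduced measures.} Let $\la$ satisfy \eqref{eq:good}. Let $U\subset Y^\circ$ be a ball as above, let $0\le f\in C_c(U)$, and let $K\subset\pi^{-1}(U)$ be a compact set on which $\phi$ is bounded. We claim that
\begin{equation}\label{eq:claim}
\limsup_j\int_Kf\circ\pi\,d\beta_{j,\la}\le\int f\,d\sigma(\phi^\la).
\end{equation}
Write $h+u_{j,\la}=F_j(y)+\ip{q_j(\la)}t$. On $\pi(K\cap E_{j,\la})$ we have $F_j>\max(\Phi^\la-\delta_j',-C)$, for some constant $C$ and some $\delta'_j\to0$. Put
\[
G_j=\max(F_j,\Phi^\la-\delta_j',-C-2),\qquad G=\max(\Phi^\la,-C-2).
\]
Every $L^1$-limit point of $u_{j,\la}$ lies in $PSH_\la$ and below $\phi$, hence below $\phi^\la$. So $G_j\to G$ in $L^1_{loc}$. Since $G_j\geq G-\delta'_j$, Hartogs' lemma gives convergence in capacity.

Let $\chi:\R\to[0,1]$ be continuous, equal to $0$ below $-C-1$ and to $1$ above $-C$. By locality and (P5),
\begin{align*}
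v(q_j(\la))\int_{K\cap E_{j,\la}}f\circ\pi\,d\beta_{j,\la}&\le\int f\chi(G_j)(dd^cG_j)^d\\
&\longrightarrow\int f\chi(G)(dd^cG)^d\le\int f\,d\MAr(\phi^\la).
\end{align*}
This proves \eqref{eq:claim}.

Multiply \eqref{eq:claim} by a continuous function $\xi(\la)\geq0$, integrate against $\gamma$, and apply Fatou's lemma. The restriction to $K$ costs at most a constant times $\mu_j(\pi^{-1}(U)\setminus K)$. This can be made arbitrarily small for large $j$, since $\mu_j\to\mu$ in total variation. The extension of $f\circ\pi$ by zero is lower semicontinuous on $X$. We conclude that the image of $\Gamma$ in $Y^\circ\times P$ is at most $\sigma(\phi^\la)\otimes\gamma(d\la)$. The former has mass one and the latter has mass at most one, so they are equal.
\end{proof}

\subsection{Uniqueness}

We first treat the case of equality in the comparison principle.

\begin{lem}\label{lem:rigid}
Let $u,w\in\E$ on $(Y,\eta)$. If $u-w$ has the same distribution under $\eta_u^d$ and under $\eta_w^d$, then $u-w$ is constant.
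\end{lem}

\begin{proof}
Let $a<b$ be points which are not atoms of this distribution. Put $u'=\max(u,w+a)$ and $w'=\max(w,u-b)$. Then $f=u'-w'$ is the truncation of $u-w$ to $[a,b]$. By locality and equality of total masses,
\begin{align*}
\eta_{u'}^d&=1_{\{u-w>a\}}\eta_u^d+1_{\{u-w<a\}}\eta_w^d,\\
\eta_{w'}^d&=1_{\{u-w>b\}}\eta_u^d+1_{\{u-w<b\}}\eta_w^d .
\end{align*}
Hence $\int f\,(\eta_{u'}^d-\eta_{w'}^d)=0$. This says that $B(f,f)=0$ for the form of (P3) with $S=\sum_j\eta_{u'}^j\wedge\eta_{w'}^{d-1-j}$. By the Cauchy-Schwarz inequality, $B(h,f)=0$ for all smooth $h$. That is, $\eta_{u'}^d=\eta_{w'}^d$. By (P2), $f$ is constant. Now let $a\to-\infty$ and $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Let $\Gamma$ and $\Gamma'$ be plans for $\phi$ and $\psi$. For $\gamma$-a.e.\ $\la$, both $\phi^\la$ and $\psi^\la$ have full reduced mass. We have $\phi-\psi\le\phi^\la-\psi^\la$ $\Gamma_\la$-a.e., and the opposite inequality $\Gamma'_\la$-a.e. Together with the comparison principle on $Y$, this gives, for every $s\in\R$,
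\begin{equation}\label{eq:chain}
\begin{aligned}
\Gamma'_\la\{\phi<\psi+s\}&\le\sigma(\psi^\la)\{\phi^\la<\psi^\la+s\}\\
&\le\sigma(\phi^\la)\{\phi^\la<\psi^\la+s\}\le\Gamma_\la\{\phi<\psi+s\}.
\end{aligned}
\end{equation}
The first and last terms both have $\gamma$-integral $\mu\{\phi<\psi+s\}$. So for $\gamma$-a.e.\ $\la$, equality holds throughout \eqref{eq:chain} for all rational $s$. By Lemma \ref{lem:rigid}, $\phi^\la-\psi^\la$ is a constant $c(\la)$.

The last equality in \eqref{eq:chain} now shows that $\phi-\psi=c(\la)$ $\Gamma_\la$-a.e. Hence $\psi=\psi^\la$ $\Gamma_\la$-a.e., and $\Gamma$ is also a plan for $\psi$. If $\gamma$ is absolutely continuous, then $\gamma=g\nu$ and $\Gamma=g\Gamma_\psi=\Gamma'$.

It remains to consider a connected open set $\Omega\subset\supp\gamma$. The parameters $\la$ obtained above, which we call good, are dense in $\Omega$. Hence $\Omega\subset P_\phi\cap P_\psi$, and $v_\phi=v>0$ on $\Omega$ by continuity. For $y$ off a pluripolar set, $\Phi^\la(y)$ and $\Psi^\la(y)$ are finite and concave in $\la$ near each point of $\Omega$. So $c$ extends to a locally Lipschitz function on $\Omega$, with $\Phi^\la-\Psi^\la=c(\la)$ for all $\la\in\Omega$.

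Fix a unit vector $e$ and a small $s>0$. For good $\la$ and $M_\la$-a.e.\ $y$, the infima defining $\Phi^\la(y)$ and $\Psi^\la(y)$ are attained at a common point $t$. Testing with this $t$ gives $\Phi^{\la+se}+\Psi^{\la-se}\le\Phi^\la+\Psi^\la$. Equivalently,
\begin{equation}\label{eq:c}
c(\la)-c(\la-se)\le2\Phi^\la-\Phi^{\la+se}-\Phi^{\la-se}\qquad M_\la\text{-a.e.}
\end{equation}

We extend \eqref{eq:c} to all $\la$ with $B(\la,2s)\subset\Omega$. By concavity, locally $|\Phi^{\la'}-\Phi^\la|\le C|\la'-\la|(C-\sum_i\Phi^{\la_i})$, where the $\la_i$ are the vertices of a small cube. So $\Phi^\la$ is continuous in $\la$ with respect to capacity. By (P5), applied to truncations, the integral
\[
\int\chi\,F\big(\Phi^\la,\Phi^{\la+se},\Phi^{\la-se},c(\la)-c(\la-se)\big)\,dM_\la
\]
is continuous in $\la$ for $\chi\in C_c(U)$ and $F\in C_c(\R^4)$. Taking $F$ supported where the inequality in \eqref{eq:c} fails proves the extension.

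By Proposition \ref{prop:loc}(1), for Lebesgue-a.e.\ $\la\in\Omega$ and $M_\la$-a.e.\ $y$, the function $\la'\mapsto\Phi^{\la'}(y)$ is differentiable at $\la$. The right side of \eqref{eq:c} is then $o(s)$. Since $v_\phi(\la)>0$, such points $y$ exist in some chart. Hence $\partial_ec\le0$ a.e.\ for every $e$, and $c$ is constant on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
If $\supp\gamma=P$, take $\Omega=\inte P$ above. Then $v_\phi=v$ on $\Omega$, so $\phi$ has full mass. By concavity, $\phi=\sup_{\la\in\Omega}\phi^\la$ off a pluripolar set, and likewise for $\psi$. Hence $\phi-\psi$ is constant.

Now suppose that $\supp\gamma\neq P$. Let $\phi$ transport a smooth invariant volume form $\mu'$ to $\gamma'=(\gamma+\nu)/2$, with plan $\Gamma'$. Then $\phi$ transports $\mu:=\int\Gamma'_\la\,d\gamma\le2\mu'$ to $\gamma$. The function $\psi=\max_{\la\in\supp\gamma}\phi^\la$ is upper semicontinuous, hence $\theta$-psh. It satisfies $\psi\le\phi$, and $\psi^\la=\phi^\la$ for $\la\in\supp\gamma$. So $\psi$ also transports $\mu$ to $\gamma$, and $\psi=\phi$ $\mu$-a.e.

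For $\mu'$-a.e.\ $x$, the function $t\mapsto\phi_t(x)$ has a unique subgradient at $0$. Since $\gamma'(P\setminus\supp\gamma)>0$, this subgradient lies outside $\supp\gamma$ on a set of positive volume. There $\psi<\phi$, so $\phi-\psi$ is not constant.
\end{proof}

\begin{rem}[Optimality]
Let $E_\la$ be the Monge-Amp\`ere energy on $PSH_\la$, that is, the concave primitive of $\sigma$ that vanishes at $V^\la$ \cite{BEGZ}. For a probability measure $\beta$ on $X^\circ$, define the cost
\[
\mathcal C(\la,\beta)=\sup\Big\{E_\la(u)-\int u\,d\beta:\ u\in PSH_\la,\ E_\la(u)>-\infty\Big\}.
\]
For $d=0$ this is Brenier's cost $-\int\ip\la t\,d\beta$, up to terms whose averages depend only on the marginals. Suppose that $\phi\in L^1(\mu)$ transports $\mu$ to $\gamma$ with plan $\Gamma$. By \eqref{eq:plan}, $\phi^\la$ has finite energy for $\gamma$-a.e.\ $\la$, and concavity gives $\mathcal C(\la,\Gamma_\la)=E_\la(\phi^\la)-\int\phi\,d\Gamma_\la$. For any other coupling $\Gamma'$ of $\mu$ and $\gamma$, testing with $\phi^\la\le\phi$ gives
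\[
\mathcal C(\la,\Gamma'_\la)\geq\mathcal C(\la,\Gamma_\la)+\int\phi\,d(\Gamma_\la-\Gamma'_\la).
\]
The last term has $\gamma$-average zero, so $\Gamma$ minimizes the average cost.
\end{rem}

\section{Bounded solutions}\label{sec:4}

\subsection{An a priori estimate}

The equation controls the reduced measures only on average over $\la$. We therefore double an exponent of integrability while halving the radius of a ball in $P$. Each step uses the envelope (P4), in the spirit of Guedj and Lu \cite{GL}. In this subsection the class of $\theta$ need only be big.

\begin{prop}\label{prop:est}
Let $w_i\in PSH_{\la_i}$ for $1\le i\le N$, and put $W=\max_iw_i$. Suppose that $\alpha,A>0$ satisfy $|\sup w_i|\le A$, $W\geq V-A$, and
\[
\int e^{-\alpha(u-\sup u)}\,d\mu\le A\qquad\text{for all }u\in PSH(X,\theta).
\]
Let $\phi$ transport $\mu$ to $\gamma$, and let $\la\in P$ satisfy \eqref{eq:S}. Then for every $k\geq\alpha$,
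\[
W^\la\le\phi+I(k)+\epsilon(k),\qquad I(k):=\frac1k\log\int e^{k(W^\la-\phi)}\,d\mu .
\]
Here $\epsilon(k)$ is finite and tends to $0$ as $k\to\infty$. The function $\epsilon$ depends only on $d$, $\alpha$, $A$, the $\la_i$, $\la$ and $\gamma$.
\end{prop}

\begin{proof}
We may assume that $I(k)<\infty$. For $\la'\in P$ we have $V^{\la'}-A\le W^{\la'}\le V^{\la'}+A$. Where all $w_i$ are finite, linear programming duality gives
\[
W^{\la'}=\max\Big\{\sum a_iw_i:\ a_i\geq0,\ \sum a_i=1,\ \sum a_i\la_i=\la'\Big\}.
\]
By Hoffman's bound \cite{Ho}, the polytope of admissible $(a_i)$ is a Lipschitz function of $\la'\in P$ in the Hausdorff metric. Put $\rho=\max_i(A-w_i)\geq0$, so that $\int e^{\alpha\rho}d\mu\le C$. There is then $\delta>0$, depending only on $\alpha$ and the $\la_i$, such that
\begin{equation}\label{eq:lip}
|W^{\la'}-W^\la|\le\frac{\alpha}{4k}\rho\qquad\text{for }\la'\in B_k\cap P,\quad B_k:=B(\la,\delta/k).
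\end{equation}
By the Cauchy-Schwarz inequality,
\[
\int_{X\times B_k}e^{k(W^{\la'}-\phi)/2}\,d\Gamma(x,\la')\le Ce^{kI(k)/2}.
\]
So we can choose $\la'\in B_k$ at which \eqref{eq:plan} holds and for which $u=\phi^{\la'}$ and $w=W^{\la'}$ satisfy
\[
\int e^{k(w-u)/2}\,d\sigma(u)\le M:=\frac{Ce^{kI(k)/2}}{\gamma(B_k)} .
\]

Let $b=4k/\alpha$, let $z\in PSH_{\la'}$ be the envelope of $bu-(b-1)w$, and put $s=\sup(z-w)$. By (P4), the contact set has $\sigma(u)$-measure at least $b^{-d}$. On that set $w-u=(w-z)/b\geq-s/b$. Hence
\[
-s/b\le\frac2k\log(b^dM).
\]
By \eqref{eq:sup}, the function $z_k=z-s$ satisfies $|\sup_Xz_k|\le A$. Moreover
\[
w-\phi\le w-u\le\frac{w-z}b\le-\frac sb+\frac{A-z_k}b .
\]
Combining these inequalities with \eqref{eq:lip}, we get, off a pluripolar set,
\begin{equation}\label{eq:step}
W^\la-\phi\le I(k)+\frac2k\log\frac{Ck^d}{\gamma(B_k)}+\frac\alpha{4k}(A-z_k+\rho).
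\end{equation}
The integral of $e^{\alpha(A-z_k+\rho)/2}$ against $\mu$ is uniformly bounded. Multiply \eqref{eq:step} by $2k$, exponentiate and integrate. After enlarging $C$, so that also $C\alpha^d\geq1$, we find
\[
I(2k)\le I(k)+\epsilon_0(k),\qquad\epsilon_0(k):=\frac2k\log\frac{Ck^d}{\gamma(B_k)}\geq0 .
\]
By monotonicity of $r\mapsto\gamma(B(\la,r))$,
\[
\epsilon(k):=\sum_{j\geq0}\epsilon_0(2^jk)\le\frac{C'\log(2+k)}k+\frac4\delta\int_0^{\delta/k}\log\frac1{\gamma(B(\la,r))}\,dr .
\]
By \eqref{eq:S} this is finite and tends to zero.

Finally, apply \eqref{eq:step} with $2^jk$ in place of $k$. The first two terms on the right add up to at most $I(k)+\epsilon(k)$. The last tends to zero in $L^1(X)$ as $j\to\infty$. The asserted inequality thus holds almost everywhere, and hence everywhere.
\end{proof}

\subsection{The role of the fixed points}

The first lemma below is a local form of a familiar property of K\"ahler moment maps.

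\begin{lem}\label{lem:kahler}
Let $\omega$ be an invariant K\"ahler form, with moment map $m_\omega$ and associated function $\kappa_\omega$. Fix $x_1\in X$, and put $f_x(t)=\kappa_\omega(x,t)-\ip{m_\omega(x_1)}t$. Then $\inf_tf_x(t)\to0$ as $x\to x_1$.
\end{lem}

\begin{proof}
Let $H$ be the identity component of the stabilizer of $x_1$. Write $\R^m=\mathfrak h\oplus\mathfrak q$, where $\mathfrak h$ is the Lie algebra of $H$. Take coordinates $z$ centered at $x_1$ in which $H$ acts diagonally, and an $H$-invariant local potential $h$ of $\omega$ comparable to $|z|^2$.

Fix a small $\delta>0$. For $t=t'+t''\in\mathfrak h\oplus\mathfrak q$, let $z'$ be the image of $z$ under the linear action of $t'$. For $|z|<\delta$, the set $D=\{t:|z'|\le\delta,\ |t''|\le\delta\}$ is a closed convex neighborhood of $0$. On $D$ we have
\[
f_z(t)=h(z')-h(z)+f_{z'}(t'').
\]
Since $\mathfrak q$ acts freely infinitesimally at $x_1$,
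\[
f_{z'}(t'')\geq c|t''|^2-\delta\,|m_\omega(z')-m_\omega(0)| .
\]
The map $m_\omega$ is $H$-invariant, so its linear part involves only the coordinates fixed by $H$. These coordinates are the same for $z$ and $z'$. Hence $|m_\omega(z')-m_\omega(0)|\le C(|z|+|z'|^2)$.

For small $\delta$ it follows that $f_z(t)\geq c'(|z'|^2+|t''|^2)-C|z|$ on $D$. If $z$ is small, then $f_z>0=f_z(0)$ on $\partial D$, and so $f_z>0$ outside $D$ by convexity. Thus $-C|z|\le\inf f_z\le0$.
\end{proof}

\begin{lem}\label{lem:W}
If $\theta\geq0$, then $W:=\max_{\la\in\Lambda}V^\la$ is bounded.
\end{lem}

\begin{proof}
Here $V=0$. Fix $\la\in\Lambda$ and put $f_x(t)=\kappa(x,t)-\ip\la t$, so that $V^\la(x)=\inf f_x$. Write $\theta$ as a difference of two invariant K\"ahler forms. Apply Lemma \ref{lem:kahler} to both, and use the identity $\kappa(x,t)=-\kappa(t\cdot x,-t)$. We find that each point of $m_\theta^{-1}(\la)$ has a neighborhood $O$ such that $|f_x(t)|\le1$ whenever $x$ and $t\cdot x$ lie in $O$. For some $\delta>0$, finitely many of these neighborhoods, $O_1,\dots,O_N$, cover $Z=\{|m_\theta-\la|\le\delta\}$.

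Let $x\in Z$, and let $t(s)$ be the downward gradient flow of the convex function $f_x$, starting at $0$. Along it $f_x$ decreases to its infimum, and $|\nabla f_x(t(s))|=|m_\theta(t(s)\cdot x)-\la|$ does not increase. So $t(s)\cdot x$ stays in $Z$. By the cocycle identity, the values $f_x(t(s))$ with $t(s)\cdot x\in O_i$ form a set of diameter at most $1$. The range of $s\mapsto f_x(t(s))$ is an interval, so $V^\la(x)\geq-N$.

Thus $W$ is bounded near $X^T$. Every $T_c$-orbit accumulates at a fixed point, as one sees from the gradient flow of a generic component of a K\"ahler moment map. So finitely many translates of a neighborhood of $X^T$ cover $X$. Since $|W(t\cdot x)-W(x)|\le C|t|$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\emph{(a) implies (b).} By the uniform Skoda estimate \cite[Chapter 8]{GZ2} and H\"older's inequality, $\mu$ satisfies the hypothesis of Proposition \ref{prop:est}. Apply that proposition with $W$ from Lemma \ref{lem:W} and $k=\alpha$, noting that $I(\alpha)<\infty$. We get $V^\la\le W^\la\le\phi+C$ for each $\la\in\Lambda$. Hence $\phi\geq W-C$ is bounded.

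\emph{(b) implies (c).} This follows from Theorem \ref{thm:B}(1), applied to a volume form.

\emph{(c) implies (a).} Let $x_0$ be a fixed point, and put $\la_0=m_\theta(x_0)$. Take coordinates $z$ centered at $x_0$ in which $T$ acts diagonally, and an invariant local potential $h$ of $\theta$. Locally $\kappa(z,t)=h(t\cdot z)-h(z)+\ip{\la_0}t$. The function $\Phi=h+\phi$ is bounded and psh.

Let $N_j$ be its supremum on the polydisc $D_j$ of radius $e^{-j}$. The sequence $N_j$ is convex, nonincreasing and bounded. So $e_j=N_{j-1}-N_j$ is nonincreasing and summable. By scaling and the compactness of normalized psh functions, the mean of $N_{j-1}-\Phi$ over $D_j$ is at most $Ce_j$. Hence $N_{j-1}-\Phi\le2Ce_j$ on at least half of $D_j$.

Choose $c>0$ so that $t\cdot D_j\subset D_{j-1}$ for $|t|\le c$. If $z$ lies in that half of $D_j$ and $\phi(z)=\phi^\la(z)$, then
\[
\ip{\la-\la_0}t\le\Phi(t\cdot z)-\Phi(z)\le2Ce_j\qquad(|t|\le c).
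\]
Put $r_j=2Ce_j/c+2^{-j}$. Since $\mu$ dominates a volume form, the existence of a plan gives $\gamma(B(\la_0,r_j))\geq c'e^{-2nj}$. Therefore
\[
\int_0^{r_1}\log\frac1{\gamma(B(\la_0,r))}\,dr\le\sum_{j\geq2}(r_{j-1}-r_j)(2nj+C'),
\]
which is finite by summation by parts, because $\sum r_j<\infty$.

\emph{Continuity.} Now let $\theta$ be K\"ahler, and let \eqref{eq:S} hold on $P$. We know that $\phi$ is bounded, and we must show that it is lower semicontinuous at a given point $x_0$. Fix $\delta>0$. By concavity, there is $\la$ in the relative interior of $Q=\{\la:\phi^\la(x_0)>-\infty\}$ with $\phi^\la(x_0)\geq\phi(x_0)-\delta$.

By Demailly's regularization theorem and averaging, there are smooth invariant strictly $\theta$-psh functions $\phi_j\downarrow\phi$. Since $\phi_j-\phi$ is bounded, $\phi_j$ has the same set $Q$. So the infimum defining $\phi_j^\la(x_0)$ is attained at some $t_j$. By Lemma \ref{lem:kahler} for $\omega=\theta_{\phi_j}$, the function $\phi_j^\la$ is continuous at $t_j\cdot x_0$. By equivariance it is continuous at $x_0$.

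Choose $C$ with $W-C\le\phi$, and apply Proposition \ref{prop:est} to $W_j=\max(\phi_j^\la,W-C)\le\phi_j$. Its hypotheses hold uniformly in $j$, so
\[
\phi_j^\la\le W_j^\la\le\phi+\frac1k\log\int e^{k(\phi_j-\phi)}\,d\mu+\epsilon(k).
\]
Taking first $k$ and then $j$ large gives $\phi_j^\la\le\phi+\delta$. Hence
\[
\liminf_{x\to x_0}\phi(x)\geq\phi_j^\la(x_0)-\delta\geq\phi(x_0)-2\delta .
\]
Letting $\delta\to0$ completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor:sol}]
A potential of full mass has zero Lelong numbers \cite{GZ1}, so $e^{-\phi}$ lies in every $L^p$ with $p<\infty$. It is also bounded below by a positive constant. Apply Theorem \ref{thm:C} to $\mu=e^{-\phi}dV$.
\end{proof}

\end{document}
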